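\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\tr}[1]{\langle #1\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\hgt}{height}

\title{Truncated multiplicities and integral dependence in local rings}
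\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(R,\m)$ be a Noetherian local ring of dimension $d\geq 1$ and let $I\subseteq J$ be arbitrary proper ideals. We show that the limit
$$h_I(c)=\lim_{n\to\infty}\frac{\ell_R\big(R/(I^n+\m^{\lceil cn\rceil})\big)}{n^d/d!}$$
exists for every real $c>0$. We then determine all $c$ with $h_I(c)=h_J(c)$: they form an interval whose endpoint is given by a formula in terms of divisorial valuations. If $R$ is formally equidimensional, it follows that
$$\overline I=\overline J\iff h_I(c)=h_J(c)$$
for any one $c$ exceeding an invariant $\rho(J)$, for instance for any $c>0$ which is at least the $j$-multiplicity of $\m J$. If $I$ has positive height, then $c>\rho(I)$ also suffices.

For graded ideals this contains the criterion of Das, Roy and Trivedi by multiplicities of diagonal subalgebras. For graded ideals of positive height it lowers their bound on $c$ from the larger to the smaller of the two maximal generating degrees, which is sharp. We also show that in a regular local ring of dimension three no bound on $c$ can be given in terms of the initial ideals of $I$ and $J$.
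\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to extend a numerical criterion of Das, Roy and Trivedi for integral dependence from graded rings to all formally equidimensional local rings, and to find the exact range of the parameter for which the criterion is valid.

The subject begins with the theorem of Rees \cite{Ree61}: in a formally equidimensional local ring, $\m$-primary ideals $I\subseteq J$ satisfy $\overline I=\overline J$ exactly when $e(I)=e(J)$. B\"oger \cite{Bog69} treated equimultiple ideals. Flenner and Manaresi \cite{FM01} and Katz and Validashti \cite{KV10} treated arbitrary ideals, by comparing $j$-multiplicities or $\varepsilon$-multiplicities of localizations. Localization can be avoided by using a sequence of integers, the Segre numbers or multiplicity sequence. This was shown by Gaffney and Gassler \cite{GG99} for analytic germs and by Polini, Trung, Ulrich and Validashti \cite{PTUV20} in general; see \cite{CRPU24} and \cite{CC26} for later developments. In another direction, Blum, Liu and Qi \cite{BLQ24} and Cutkosky \cite{Cut26} extended Rees' theorem to filtrations of $\m$-primary ideals.

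For graded ideals, one number is enough. Let $R$ be a standard graded equidimensional algebra of dimension $d\geq2$ over a field. Let $I\subseteq J$ be non-nilpotent graded ideals with maximal generating degrees $d(I)$ and $d(J)$. Put $S=R[y]$, $\mathsf I=IS$ and $S[\mathsf It]_{\Delta_{(c,1)}}=\bigoplus_n(\mathsf I^n)_{cn}t^n$, and similarly for $J$. Das, Roy and Trivedi \cite[Theorem 1.1]{DRTb} proved that for every integer $c>\max\{d(I),d(J)\}$,
\begin{equation}\label{DRT}
\overline I=\overline J\iff e\big(S[\mathsf It]_{\Delta_{(c,1)}}\big)=e\big(S[\mathsf Jt]_{\Delta_{(c,1)}}\big).
\end{equation}
Their proof uses the density functions of \cite{DRTa}, and they raise the problem of extending these functions and results to local rings. Since then, they have treated graded modules \cite{DRTc}. Das and Truong \cite{DT26} have developed density functions for filtrations in a standard graded domain, and have proposed to define them for certain local rings by passing to the associated graded ring.

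Our starting point is that the multiplicity in \eqref{DRT} can be written without reference to the grading. It equals $c^de(R)-h_I(c)$, where $h_I$ is defined as follows.

\subsection{Notations}\label{not}
Let $(R,\m)$ be a Noetherian local ring of dimension $d\geq1$ and let $I\subseteq J$ be proper ideals. Fix an $\m$-primary ideal $\fq$, the main case being $\fq=\m$. For real $t\geq0$ we write $\fq^t$ for $\fq^{\lceil t\rceil}$. The \emph{truncated multiplicity} of $I$ at a real number $c>0$ is
$$h_I(c)=\lim_{n\to\infty}\frac{\ell_R\big(R/(I^n+\fq^{cn})\big)}{n^d/d!}.$$
We prove in Theorem \ref{exist} that this limit always exists. The analogous function with Frobenius powers in place of $I^n$ has been studied in \cite{Tay18} and \cite{MM}.

A \emph{component} of $R$ is a ring $D=\widehat R/P$, where $P$ is a prime of $\widehat R$ with $\dim \widehat R/P=d$. We put $\mu_D=\ell(\widehat R_P)$. Let $\sV(D)$ be the set of divisorial valuations of $D$ centered at its maximal ideal. These are the discrete valuations with value group $\mathbb Z$ whose rings birationally dominate $D$ and whose residue fields have transcendence degree $d-1$ over $R/\m$. Let $\sV(R)$ be the disjoint union of the sets $\sV(D)$. For $v\in\sV(D)$ and an ideal $K$ of $R$, let $v(K)$ be the least value of $v$ on $KD$, which is $\infty$ if $KD=0$. Define
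\begin{align*}
\rho_v(I)&=\sup\Big\{c\geq0\ \Big|\ \lim_{n\to\infty}\tfrac1n\,v(I^n\cap\fq^{cn})=v(I)\Big\},\\
\rho(I)&=\sup\{\rho_v(I)\mid v\in\sV(R),\ v(I)<\infty\},\\
\tau(I,J)&=\inf\big\{\min\{\rho_v(I),\rho_v(J)\}\ \big|\ v\in\sV(R),\ v(J)<v(I)\big\},
\end{align*}
with $\sup\emptyset=0$ and $\inf\emptyset=\infty$. If $I$ is a graded ideal, $\fq=\m$ and $v(I)<\infty$, then $\rho_v(I)$ is the largest degree of a homogeneous generator of value $v(I)$ (Lemma \ref{gradedrho}). In particular $\rho(I)\leq d(I)$ in that case.

\begin{thm}[Proposition \ref{bound} and Theorem \ref{criterion}]\label{A}
Adopt Notations \ref{not} and assume that $R$ is formally equidimensional. Suppose that $c>\rho(J)$, or that $c>\rho(I)$ and $\hgt I>0$. Then
$$\overline I=\overline J\quad\text{if and only if}\quad h_I(c)=h_J(c).$$
Every non-nilpotent proper ideal $K$ satisfies $\rho(K)<j(\fq K)$, where $j$ denotes the $j$-multiplicity. Further, if $I$ is $\m$-primary, then $h_I(c)=e(I)$ for all $c\geq\rho(I)$.
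\end{thm}

Thus for an ideal $I$ of positive height and any fixed $c\geq j(\fq I)$, the ideal $\overline I$ is the largest one containing $I$ and having the same truncated multiplicity at $c$. Both Rees' theorem and \eqref{DRT} are special cases of Theorem \ref{A}. We deduce it from our main result, which describes the equality $h_I(c)=h_J(c)$ for every $c$, with no hypothesis on the ring or on the ideals.

\begin{thm}[Theorem \ref{main}]\label{B}
Adopt Notations \ref{not}. For every real $c>0$ we have $h_I(c)\geq h_J(c)$, and
$$h_I(c)=h_J(c)\quad\text{if and only if}\quad c\leq\tau(I,J).$$
If $R$ is analytically unramified, the same holds for arbitrary filtrations of ideals in place of the powers of $I$ and $J$.
\end{thm}

This gives new information in the graded case as well. We write $I_{\geq c}=I\cap\m^c$. For small $c$ the multiplicities below are understood as in Notations \ref{ngraded}.

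\begin{thm}[Theorem \ref{graded}]\label{C}
In the setting of \eqref{DRT}, let $c\geq1$ be any integer. Then
$$e\big(S[\mathsf It]_{\Delta_{(c,1)}}\big)=e\big(S[\mathsf Jt]_{\Delta_{(c,1)}}\big)\iff J\subseteq\overline{I+J_{\geq c}}\ \text{ and }\ IJ\subseteq\overline{I^2+I_{\geq c}J}.$$
Moreover, \eqref{DRT} holds for all $c>d(J)$. If $\hgt I>0$, it holds for all $c>\min\{d(I),d(J)\}$.
\end{thm}

The last bound is sharp (Example \ref{sharp}). One might hope that in a local ring the generating degrees could simply be replaced by those of the initial ideals $I^*,J^*\subseteq\gr_\m(R)$. This is false, and no other bound depending only on $I^*$ and $J^*$ is possible.

\begin{thm}[Example \ref{counter}]\label{D}
Let $R=k[[x,y,z]]$ with $k$ of characteristic zero, and let $\fq=\m$. For every integer $N\geq2$ there are ideals $I\subseteq J$ with $\overline I\neq\overline J$ such that $h_I(c)=h_J(c)$ for all $c\leq (N+15)/4$. Their initial ideals do not depend on $N$ and are generated in degrees at most $5$.
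\end{thm}

Outside the graded case we do not claim that $h_I(c)$ is an integer, and we give no algorithm for it. For computations we therefore add a criterion by one ordinary Hilbert--Samuel multiplicity (Theorem \ref{HS}): if $R$ is formally equidimensional and $c\geq j(\fq J)$ is a positive integer, then $\overline I=\overline J$ if and only if $e(I+\fq^c)=e(J+\fq^c)$.

We now describe the proofs. The two main external results that we use concern $\m$-primary filtrations in a complete domain. They are Cutkosky's volume formula \cite{Cut14} and the theorem of Blum, Liu and Qi \cite{BLQ24} that the multiplicity depends only on divisorial values. In Section \ref{secexist} we approximate $I$ by the ideals $I+\fq^C$ and prove an associativity formula for $h_I$. Nilpotent elements are handled by a lifting argument for the ideals $I^n\cap\fq^{cn}$. We also obtain a density function for every ideal of every Noetherian local ring.

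In Section \ref{secequal} we prove Theorem \ref{B}. If $c>\tau(I,J)$, then a single valuation produces a cyclic submodule of $(J^n+\fq^{cn})/(I^n+\fq^{cn})$ whose length is of order $n^d$. If $c<\tau(I,J)$, we join $J$ to $I$ by the filtrations $I^{sn}J^{(1-s)n}$, $0\leq s\leq1$, and show that the truncated multiplicity does not change along this path. Section \ref{seccrit} bounds $\rho$ on a normalized blow-up and proves the criteria. Section \ref{secgraded} contains the graded case and the examples.

\section{Preliminaries}\label{secprelim}

Throughout we adopt Notations \ref{not}.

\subsection{Filtrations and valuations}
A \emph{filtration} $\fa=\{\fa_n\}_{n\geq0}$ is a descending sequence of ideals with $\fa_0=R$, $\fa_1\subseteq\m$ and $\fa_i\fa_j\subseteq\fa_{i+j}$. It is \emph{primary} if $\fa_1$ is $\m$-primary, and \emph{adic} if $\fa_n=\fa_1^n$ for all $n$. Inclusions of filtrations, and the extension $\fa D$ to a component $D$, are taken termwise. Given filtrations $\fa,\fb$, a real number $c\geq0$ and an integer $C\geq1$, we define new filtrations by
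$$\fa\tr c_n=\fa_n\cap\fq^{cn},\qquad(\fa*\fb)_n=\sum_{i=0}^n\fa_i\fb_{n-i},\qquad\fa^{[C]}=\fa*\{\fq^{Cn}\}_n.$$
The filtration $\fa^{[C]}$ is primary, and it is adic if $\fa$ is.

For $v\in\sV(R)$ the sequence $v(\fa_n)$ is subadditive, so
$$v(\fa):=\lim_{n\to\infty}\frac{v(\fa_n)}n=\inf_{n\geq1}\frac{v(\fa_n)}n.$$
In particular $v(\fa_n)\geq n\,v(\fa)$, and it follows that $v(\fa*\fb)=\min\{v(\fa),v(\fb)\}$. We put
$$\rho_v(\fa)=\sup\{c\geq0\mid v(\fa\tr c)=v(\fa)\},$$
and for $\fa\subseteq\fb$ we define $\tau(\fa,\fb)$ by the formula in Notations \ref{not}. The function $c\mapsto v(\fa\tr c)$ is nondecreasing and lies between $c\,v(\fq)$ and $v(\fa)+c\,v(\fq)$. Hence
\begin{equation}\label{rho}
v(\fa\tr c)=v(\fa)\ \text{ for }c<\rho_v(\fa),\qquad v(\fa)<v(\fa\tr c)<\infty\ \text{ for }c>\rho_v(\fa),
\end{equation}
and $\rho_v(\fa)$ is finite if and only if $v(\fa)$ is finite.

We use the valuative criterion in the following form. If $R$ is formally equidimensional and $K,L$ are ideals, then
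\begin{equation}\label{valcrit}
L\subseteq\overline K\iff v(L)\geq v(K)\ \text{ for all }v\in\sV(R).
\end{equation}
Indeed, integral dependence can be tested in $\widehat R$ and modulo minimal primes. In a component $D$ one has $\overline{KD}=\bigcap_C\overline{(K+\m^C)D}$, and the Rees valuations of the ideals $(K+\m^C)D$ belong to $\sV(D)$. See \cite[Sections 1.1, 1.6, 6.8 and 10.4]{HS06}.

The next lemma is standard.

\begin{lemma}\label{volume}
Let $v\in\sV(D)$. There is $\kappa>0$ such that $\ell\big(D/\{u\mid v(u)\geq t\}\big)\geq\kappa t^d$ for all $t>0$.
\end{lemma}
\begin{proof}
Choose $u_0,\ldots,u_{d-1}\in\m D$ of the same finite value $\nu$ such that the residues of $u_1/u_0,\ldots,u_{d-1}/u_0$ are algebraically independent over $R/\m$. The monomials of degree $j$ in the $u_i$ are linearly independent in $\{v\geq j\nu\}/\{v>j\nu\}$. Summing over $0\leq j<t/\nu$ gives the lower bound $(t/\nu)^d/d!$.
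\end{proof}

Intersection of ideals does not commute with passage to a component. It does so asymptotically, in the following sense.

\begin{lemma}\label{lift}
Let $\fa$ be a filtration, $D$ a component of $R$ and $v\in\sV(D)$. Then $v(\fa\tr c)=v\big((\fa D)\tr c\big)$ for all $c\geq0$. In particular $\rho_v(\fa)=\rho_v(\fa D)$.
\end{lemma}
\begin{proof}
By flatness we may assume that $R$ is complete, say $D=R/P$. The inequality $\geq$ is clear. Since $P$ is a minimal prime, there are $u\notin P$ and $s\geq1$ with $uP^s=0$. Take a nonzero element of $\fa_nD\cap\fq^{cn}D$, and lift it both to $f\in\fa_n$ and to $g\in\fq^{cn}$. Then $f-g\in P$. Expanding $u\,(g+(f-g))^N$ shows that $uf^N\in(g^{N-s})$ for $N\geq s$. Hence $uf^Ng^s\in\fa_{nN}\cap\fq^{cnN}$, and
$$v(\fa\tr c)\leq\frac{v(u)+(N+s)v(f)}{nN}.$$
Letting $N\to\infty$ gives $v(\fa\tr c)\leq v(f)/n$. Now take the infimum over $f$ and $n$.
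\end{proof}

\subsection{Some results on multiplicities of filtrations}

\begin{thm}[{Cutkosky \cite[Theorem 6.5]{Cut14}}]\label{cut}
If $\widehat R$ is reduced and $\fa$ is a primary filtration, then the following limits exist and are equal:
$$e(\fa):=\lim_{n\to\infty}\frac{\ell(R/\fa_n)}{n^d/d!}=\lim_{n\to\infty}\frac{e(\fa_n)}{n^d}.$$
\end{thm}

\begin{thm}[{Blum, Liu and Qi \cite[Theorem 1.4]{BLQ24}}]\label{blq}
Let $R$ be a complete domain and let $\fa\subseteq\fb$ be primary filtrations. If $v(\fa)=v(\fb)$ for all $v\in\sV(R)$, then $e(\fa)=e(\fb)$.
\end{thm}

The hypothesis of Theorem \ref{blq} says that $\fa$ and $\fb$ have the same saturation in the sense of \cite{BLQ24}. We shall also use the associativity formula $e(K)=\sum_D\mu_D\,e(KD)$ for $\m$-primary ideals $K$.

\section{Existence of truncated multiplicities and density functions}\label{secexist}

\begin{notations}\label{n3}
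For a filtration $\fa$ and $c>0$, let $\overline h_\fa(c)$ and $\underline h_\fa(c)$ be the upper and lower limits of
$$\frac{\ell\big(R/(\fa_n+\fq^{cn})\big)}{n^d/d!}.$$
When they agree we write $h_\fa(c)$. We call $\fa$ \emph{admissible} if $\fa$ is adic or $\widehat R$ is reduced.
\end{notations}

For $c<c'$ the module $(\fa_n+\fq^{cn})/(\fa_n+\fq^{c'n})$ is a quotient of $\fq^{cn}/\fq^{c'n}$. So, whenever the limits exist,
\begin{equation}\label{cont}
0\leq h_\fa(c')-h_\fa(c)\leq e(\fq)\big((c')^d-c^d\big).
\end{equation}

\begin{lemma}\label{scale}
Let $0<\theta\leq1$. If $\fb_n\subseteq\fa_{\lceil\theta n\rceil}+\fq^{cn}$ for all $n$, then $\overline h_\fb(c)\geq\theta^d\,\overline h_\fa(c)$.
\end{lemma}
\begin{proof}
Put $p=\lceil\theta n\rceil\leq n$. Then $\fb_n+\fq^{cn}\subseteq\fa_p+\fq^{cp}$. As $n$ varies, $p$ runs through all positive integers, and $p/n\to\theta$.
\end{proof}

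\begin{prop}\label{domain}
Let $R$ be a complete domain, $\fa$ a filtration and $c>0$. Then the following statements are true.
\begin{enumerate}
\item[$(i)$] If $\fa$ is primary, then $h_\fa(c)=e(\fa)+c^de(\fq)-e(\fa\tr c)$.
\item[$(ii)$] The limit $h_\fa(c)$ exists and equals $\lim_{C\to\infty}h_{\fa^{[C]}}(c)$.
\item[$(iii)$] If $\fa\subseteq\fb$ and $v(\fa)=v(\fb)$ for all $v\in\sV(R)$, then $h_\fa(c)=h_\fb(c)$.
\end{enumerate}
\end{prop}
\begin{proof}
$(i)$. Apply Theorem \ref{cut} to the terms of the identity
\begin{equation}\label{modular}
\ell\big(R/(\fa_n+\fq^{cn})\big)=\ell(R/\fa_n)+\ell(R/\fq^{cn})-\ell(R/\fa\tr c_n).
\end{equation}

$(ii)$. Let $C>c$ and $\theta=1-c/C$. A summand $\fa_{n-i}\fq^{Ci}$ of $\fa^{[C]}_n$ lies in $\fq^{cn}$ if $Ci\geq cn$, and in $\fa_{\lceil\theta n\rceil}$ otherwise. By $(i)$, Lemma \ref{scale} and the inclusion $\fa\subseteq\fa^{[C]}$,
$$\theta^d\,\overline h_\fa(c)\leq h_{\fa^{[C]}}(c)\leq\underline h_\fa(c).$$
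Now let $C\to\infty$.

$(iii)$. We have $v(\fa^{[C]})=\min\{v(\fa),Cv(\fq)\}=v(\fb^{[C]})$ for all $v$. By Theorem \ref{blq}, the length of $\fb^{[C]}_n/\fa^{[C]}_n$ is $o(n^d)$. So $h_{\fa^{[C]}}(c)=h_{\fb^{[C]}}(c)$, and $(ii)$ applies.
\end{proof}

\begin{thm}\label{exist}
Let $R$ be any Noetherian local ring of dimension $d\geq1$ and let $\fa$ be an admissible filtration. Then $h_\fa(c)$ exists for all $c>0$, is continuous in $c$, and
$$h_\fa(c)=\sum_D\mu_D\,h_{\fa D}(c),$$
where $D$ runs over the components of $R$.
\end{thm}
\begin{proof}
We may assume that $R$ is complete. In a prime filtration of the module $R$, each component $D$ occurs $\mu_D$ times, and the other factors have dimension less than $d$. Since $R/(\fa_n+\fq^{cn})\otimes-$ is right exact, we get $\overline h_\fa(c)\leq\sum\mu_Dh_{\fa D}(c)$. It remains to bound $\underline h_\fa(c)$ from below.

Suppose first that $\fa$ is primary. Then
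$$\lim_{n\to\infty}\frac{\ell(R/\fa_n)}{n^d/d!}=\sum_D\mu_D\,e(\fa D).$$
This is the associativity formula if $\fa$ is adic. If $R$ is reduced, it follows from that formula for the ideals $\fa_n$ together with Theorem \ref{cut}. Put $\fc=\fa\tr c$. For every $N\geq1$ we have $\fc_N^{\lceil n/N\rceil}\subseteq\fc_n$, and therefore
$$\limsup_{n\to\infty}\frac{\ell(R/\fc_n)}{n^d/d!}\leq\frac{e(\fc_N)}{N^d}=\sum_D\mu_D\frac{e(\fc_ND)}{N^d}.$$
As $N\to\infty$, the right side tends to $\sum\mu_D\,e(\fc D)$ by Theorem \ref{cut}. We have $\fc D\subseteq(\fa D)\tr c$, and these two filtrations have the same multiplicity by Lemma \ref{lift} and Theorem \ref{blq}. Now \eqref{modular} and Proposition \ref{domain} $(i)$ give $\underline h_\fa(c)\geq\sum\mu_Dh_{\fa D}(c)$.

In general $\fa^{[C]}$ is primary and admissible, so
$$\underline h_\fa(c)\geq h_{\fa^{[C]}}(c)=\sum_D\mu_D\,h_{(\fa D)^{[C]}}(c).$$
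Let $C\to\infty$ and use Proposition \ref{domain} $(ii)$. Continuity follows from \eqref{cont}.
\end{proof}

\begin{defn}
Let $\fa_n^*=\bigoplus_j(\fa_n\cap\fq^j+\fq^{j+1})/\fq^{j+1}$ be the initial ideal of $\fa_n$ in $\gr_\fq(R)$. The \emph{density function} of $\fa$ is
$$f_\fa(x)=\limsup_{n\to\infty}f_n(x),\qquad\text{where}\quad f_n(x)=\frac{\ell\big((\fa_n^*)_{\lfloor xn\rfloor}\big)}{n^{d-1}/d!}.$$
For the powers of an ideal $I$ we write $f_I$.
\end{defn}

For a graded ideal and $\fq=\m$ this is the adic density function of \cite{DRTa}. Passing to the associated graded ring follows the proposal of \cite{DT26}. Here that ring need not be a domain or even be reduced.

\begin{prop}\label{density}
If $\fa$ is admissible, then $f_n(x)$ converges for all $x>0$ outside a countable set, and
$$\int_0^cf_\fa(x)\,dx=c^de(\fq)-h_\fa(c)\qquad\text{for all }c>0.$$
\end{prop}
\begin{proof}
Denote the right side by $V(c)$. Since $\sum_{j<cn}\ell((\fa_n^*)_j)=\ell\big((\fa_n+\fq^{cn})/\fq^{cn}\big)$, Theorem \ref{exist} gives $\int_0^cf_n\to V(c)$. The lengths involved are unchanged if we pass to $R[X]_{\m R[X]}$. There the residue field is infinite, so the associated graded ring has a form of degree one which acts injectively in all degrees $j\geq j_0$, for some $j_0$. Hence each $f_n$ is nondecreasing on $[j_0/n,\infty)$. For $0<a<x<b$ it follows that
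$$\frac{V(x)-V(a)}{x-a}\leq\liminf_nf_n(x)\leq\limsup_nf_n(x)\leq\frac{V(b)-V(x)}{b-x}.$$
So $V$ is convex, and $f_n(x)\to V'(x)$ wherever $V$ is differentiable. This excludes only countably many points. Since $V(c)\to0$ as $c\to0$, the formula follows.
\end{proof}

\section{Equality of truncated multiplicities}\label{secequal}

If $\fa\subseteq\fb$, then clearly $h_\fa\geq h_\fb$. We first decide when equality holds in a complete domain.

\subsection{Above the threshold}

\begin{prop}\label{strict}
Let $R$ be a complete domain and $\fa\subseteq\fb$ filtrations. If $c>\tau(\fa,\fb)$, then $h_\fa(c)>h_\fb(c)$.
\end{prop}
\begin{proof}
Choose $v\in\sV(R)$ such that $\beta:=v(\fb)$ is less than $\alpha:=v(\fa)$ and $c>\min\{\rho_v(\fa),\rho_v(\fb)\}$. We shall find $\delta>0$ and elements $g_n\in\fb_n$ such that
\begin{equation}\label{colon}
(\fa_n+\fq^{cn}):g_n\ \subseteq\ \{u\mid v(u)\geq\delta n\}\qquad\text{for all }n\gg0.
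\end{equation}
This suffices. Indeed, by Lemma \ref{volume} the class of $g_n$ then generates a submodule of $(\fb_n+\fq^{cn})/(\fa_n+\fq^{cn})$ of length at least $\kappa\delta^dn^d$.

\smallskip
\noindent\emph{Case $1$}. Suppose that $c>\rho_v(\fb)$. By \eqref{rho} there is a real number $\gamma$ with $\beta<\gamma<\min\{\alpha,v(\fb\tr c)\}$. Choose $g_n\in\fb_n$ of least value, so that $v(g_n)=\beta n+o(n)$. Suppose that $ug_n=a+b$ with $a\in\fa_n$ and $b\in\fq^{cn}$. Then $b\in\fb_n\cap\fq^{cn}$, so both $a$ and $b$ have value at least $\gamma n$. Thus $v(u)\geq\gamma n-v(g_n)$, and \eqref{colon} holds for any $\delta<\gamma-\beta$.

\smallskip
\noindent\emph{Case $2$}. Suppose that $c>\rho_v(\fa)$. By \eqref{rho}, $\alpha':=v(\fa\tr c)$ satisfies $0<\alpha<\alpha'<\infty$. Put $\theta=\alpha/\alpha'$ and $p=\lceil\theta n\rceil$. Choose $g_n\in\fa_p\fb_{n-p}$ of least value, so that
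$$v(g_n)=\big(\theta\alpha+(1-\theta)\beta\big)n+o(n).$$
Suppose that $ug_n=a+b$ with $a\in\fa_n$ and $b\in\fq^{cn}$. Then $b\in\fa_p\cap\fq^{cp}$, so $v(b)\geq p\alpha'\geq n\alpha$. Also $v(a)\geq n\alpha$. Thus $v(u)\geq n\alpha-v(g_n)$, and \eqref{colon} holds for any $\delta<(1-\theta)(\alpha-\beta)$.
\end{proof}

\subsection{Below the threshold}

\begin{prop}\label{equal}
Let $R$ be a complete domain and $\fa\subseteq\fb$ filtrations. If $0<c\leq\tau(\fa,\fb)$, then $h_\fa(c)=h_\fb(c)$.
\end{prop}
\begin{proof}
By continuity we may assume that $c<\tau(\fa,\fb)$. Choose $c_1$ with $c<c_1<\tau(\fa,\fb)$ and write $c=(1-\epsilon)c_1$. By \eqref{rho}, every $v\in\sV(R)$ with $v(\fb)<v(\fa)$ satisfies
\begin{equation}\label{hyp}
v(\fa\tr{c_1})=v(\fa)\qquad\text{and}\qquad v(\fb\tr{c_1})=v(\fb).
\end{equation}
For $0\leq s<1$ define
$$\ff^s_n=\sum_{sn\leq i\leq n}\fa_i\fb_{n-i}.$$
This is a filtration, with $\fa\subseteq\ff^s\subseteq\fb$ and $\ff^0=\fb$. Since $v(\fa)\geq v(\fb)$, each summand has value at least $n\big(s\,v(\fa)+(1-s)v(\fb)\big)$, with the convention $0\cdot\infty=0$. The summand with $i=\lceil sn\rceil$ attains this bound asymptotically. Hence
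$$v(\ff^s)=s\,v(\fa)+(1-s)\,v(\fb)\qquad\text{for all }v\in\sV(R).$$

\smallskip
\noindent{\bf Claim}. If $s'=s+\epsilon(1-s)$, then $h_{\ff^{s'}}(c)\leq h_{\ff^s}(c)$.

\smallskip
\noindent Proof of the claim. Put $\fc=\ff^s\tr{c_1}$. Then $\fa*\fc\subseteq\ff^s$. We check that these two filtrations have the same value at every $v$. If $v(\fa)=v(\fb)$, then $v(\fa)=v(\ff^s)$ and there is nothing to prove. If $v(\fb)<v(\fa)$, we use that
$$\fc_n\supseteq\fa\tr{c_1}_i\cdot\fb\tr{c_1}_{n-i}\qquad\text{for }i=\lceil sn\rceil.$$
By \eqref{hyp} this gives $v(\fc)\leq s\,v(\fa)+(1-s)v(\fb)=v(\ff^s)$, as required. Therefore $h_{\fa*\fc}(c)=h_{\ff^s}(c)$ by Proposition \ref{domain} $(iii)$.

Next consider a summand $\fa_j\fc_{n-j}$ of $(\fa*\fc)_n$. If $j\leq\epsilon n$, it lies in $\fq^{c_1(n-j)}\subseteq\fq^{cn}$. If $j>\epsilon n$, it lies in the sum of the ideals $\fa_{i+j}\fb_{n-i-j}$ with $s(n-j)\leq i\leq n-j$. For these indices
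$$i+j\geq sn+(1-s)j\geq s'n.$$
Thus $(\fa*\fc)_n\subseteq\ff^{s'}_n+\fq^{cn}$, and so $h_{\ff^{s'}}(c)\leq h_{\fa*\fc}(c)$. This proves the claim.

\smallskip
Apply the claim repeatedly, starting from $s=0$. With $s_r=1-(1-\epsilon)^r$ we obtain $h_{\ff^{s_r}}(c)\leq h_\fb(c)$ for all $r\geq1$. On the other hand $\ff^s_n\subseteq\fa_{\lceil sn\rceil}$, so Lemma \ref{scale} gives $h_{\ff^{s_r}}(c)\geq s_r^d\,h_\fa(c)$. Letting $r\to\infty$ yields $h_\fa(c)\leq h_\fb(c)$.
\end{proof}

\begin{thm}\label{main}
Let $R$ be any Noetherian local ring of dimension $d\geq1$ and let $\fa\subseteq\fb$ be admissible filtrations. Then for every $c>0$,
$$h_\fa(c)=h_\fb(c)\quad\text{if and only if}\quad c\leq\tau(\fa,\fb).$$
\end{thm}
\begin{proof}
By Theorem \ref{exist}, $h_\fa(c)-h_\fb(c)=\sum_D\mu_D\big(h_{\fa D}(c)-h_{\fb D}(c)\big)$, and every term is nonnegative. By Propositions \ref{strict} and \ref{equal}, the sum vanishes if and only if $c\leq\tau(\fa D,\fb D)$ for all $D$. By Lemma \ref{lift}, the least of the numbers $\tau(\fa D,\fb D)$ is $\tau(\fa,\fb)$.
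\end{proof}

\begin{cor}\label{filt}
For admissible filtrations $\fa\subseteq\fb$, the following statements are equivalent:
\begin{enumerate}
\item[$(i)$] $v(\fa)=v(\fb)$ for all $v\in\sV(R)$.
\item[$(ii)$] $h_\fa(c)=h_\fb(c)$ for all $c>0$.
\item[$(iii)$] $f_\fa=f_\fb$ almost everywhere.
\end{enumerate}
\end{cor}
\begin{proof}
If $v(\fb)<v(\fa)$, then $\rho_v(\fb)$ is finite. So $(i)$ is equivalent to $\tau(\fa,\fb)=\infty$, and hence to $(ii)$. The equivalence $(ii)\iff(iii)$ follows from Proposition \ref{density}.
\end{proof}

\section{Criteria for \texorpdfstring{$\overline I=\overline J$}{integral dependence} in terms of multiplicities}\label{seccrit}

\begin{notations}\label{n5}
Let $K$ be a proper ideal of $R$. For a component $D$ with $KD\neq0$, let $Y_D(K)$ be the normalized blow-up of $\operatorname{Spec}D$ along $\fq KD$. It is proper over $D$, and both $\fq$ and $K$ become invertible on it. Its closed fiber is the support of the divisor defined by $\fq$. By the dimension formula, each irreducible component of this fiber defines a valuation $w\in\sV(D)$. Let $\lambda_D(K)$ be the largest of the finitely many ratios $w(K)/w(\fq)$. Let $\lambda(K)$ be the largest of the $\lambda_D(K)$, or $0$ if there is no such $D$. Recall that the $j$-multiplicity \cite{AM93} of an ideal $L$ is
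$$j(L)=\lim_{n\to\infty}\frac{\ell\big(H^0_\m(L^n/L^{n+1})\big)}{n^{d-1}/(d-1)!}.$$
\end{notations}

The finiteness of $\rho$ is a valuative counterpart of Swanson's linear bound \cite{Swa97} for the Artin--Rees numbers of powers. The comparison with $j$ below is a case of the description of the $j$-multiplicity by Rees valuations in \cite{KV10}; we include the short argument.

\begin{prop}\label{bound}
Let $K$ be a proper ideal with $KD\neq0$ for some component $D$. Then
$$\rho(K)\leq\lambda(K)<j(\fq K).$$
If $K$ is $\m$-primary, then $\rho(K)=\lambda(K)$, and $h_K(c)=e(K)$ for all $c\geq\rho(K)$.
\end{prop}
\begin{proof}
We may assume that $R$ is complete. Fix $D$ with $KD\neq0$, and write $Y=Y_D(K)$ and $\lambda=\lambda_D(K)$.

Let $c>\lambda$, $f\in K^n\cap\fq^{cn}$ and $a=\lfloor(c-\lambda)n\rfloor$. Let $w$ be the valuation of any prime divisor of $Y$. If $w(\fq)=0$, then $w(f)\geq n\,w(K)$. If $w(\fq)>0$, then $w(f)\geq cn\,w(\fq)\geq a\,w(\fq)+n\,w(K)$. Since $Y$ is normal, $f$ is a section of the invertible ideal $\fq^aK^n\sO_Y$. Every $v\in\sV(D)$ has a center on $Y$, so $v(f)\geq a\,v(\fq)+n\,v(K)$. Therefore
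$$\lim_{n\to\infty}\tfrac1n\,v(K^n\cap\fq^{cn})\geq v(K)+(c-\lambda)v(\fq)>v(K).$$
This shows that $\rho_v(K)\leq\lambda$, and hence $\rho(K)\leq\lambda(K)$.

Now let $E$ be a component of the closed fiber of $Y$ whose valuation $w$ attains $\lambda$, and put $L=\fq K$. Then $\lambda\leq w(K)<w(L)$, so it suffices to show that $w(L)\leq j(L)$. Let $Z=\Proj\gr_L(R)$. Applying the associativity formula to $H^0_\m(\gr_L(R))$ gives
$$j(L)=\sum_\xi\ell(\sO_{Z,\xi})\deg\overline{\{\xi\}},$$
where $\xi$ runs over the points of $Z$ lying over $\m$ whose closures have dimension $d-1$. The morphism $Y\to\Proj R[Lt]$ is finite, so it maps the generic point of $E$ to such a point $\xi$. Let $A$ be the local ring of $\Proj D[Lt]$ at $\xi$. It is a one-dimensional domain with finite normalization $A'$, and $LA$ is principal. Hence
$$j(L)\geq\ell(\sO_{Z,\xi})\geq\ell_A(A/LA)=\ell_A(A'/LA')\geq w(L).$$

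Finally let $K$ be $\m$-primary. Then the divisor of $K$ on $Y$ is supported on the closed fiber, so $\fq^{\lambda n}D\subseteq\overline{K^nD}$. As $D$ is analytically unramified, there is $r$ with $\overline{K^{n+r}D}\subseteq K^nD$ for all $n$ \cite[Theorem 9.1.2]{HS06}. Thus
$$\fq^{\lambda(n+r)}D\subseteq K^nD\cap\fq^{\lambda n}D.$$
Since $\lambda\,w(\fq)=w(K)$, Lemma \ref{lift} gives $\rho_w(K)\geq\lambda$. So $\rho(K)=\lambda(K)$. For $c>\lambda$ we also get $\fq^{cn}D\subseteq K^nD$ when $n\gg0$, so $h_{KD}(c)=e(KD)$. The last assertion now follows from Theorem \ref{exist}.
\end{proof}

\begin{thm}\label{criterion}
Adopt Notations \ref{not} and assume that $R$ is formally equidimensional. Put $c_0=\min\{\rho(I),\rho(J)\}$ if $\hgt I>0$, and $c_0=\rho(J)$ otherwise. Then $c_0$ is finite, and the following statements are equivalent:
\begin{enumerate}
\item[$(i)$] $\overline I=\overline J$.
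\item[$(ii)$] $h_I(c)=h_J(c)$ for some (every) real number $c>c_0$.
\item[$(iii)$] $f_I=f_J$ almost everywhere.
\end{enumerate}
\end{thm}
\begin{proof}
The number $c_0$ is finite by Proposition \ref{bound}. By \eqref{valcrit} and Corollary \ref{filt}, statement $(i)$ is equivalent to $(iii)$ and implies that $h_I=h_J$.

Suppose that $\overline I\neq\overline J$. By \eqref{valcrit} there is $v\in\sV(R)$ with $v(J)<v(I)$. Then $v(J)<\infty$, so $\tau(I,J)\leq\rho_v(J)\leq\rho(J)$. If $\hgt I>0$, then $I$ is nonzero in every component. So $v(I)<\infty$, and $\tau(I,J)\leq\rho(I)$ as well. By Theorem \ref{main}, $h_I(c)>h_J(c)$ for every $c>c_0$.
\end{proof}

\begin{rmk}
The criterion also applies to modules $M'\subseteq M\subseteq R^r$. View their elements as linear forms in $T=R[X_1,\ldots,X_r]$, and let $T'$ be the localization of $T$ at $(\m,X_1,\ldots,X_r)$. It is formally equidimensional if $R$ is. Taking homogeneous parts of integral equations shows that $R[M]$ is integral over $R[M']$ if and only if $\overline{M'T}=\overline{MT}$. These ideals are graded, so their equality can be checked in $T'$. Hence the integral dependence of $M$ on $M'$ is equivalent to $h_{M'T'}(c)=h_{MT'}(c)$ for any one $c>\rho(MT')$.
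\end{rmk}

We end this section with the criterion by Hilbert--Samuel multiplicities. For an unspecified large $c$, depending on both ideals, it follows at once from Rees' theorem and the equality $\overline I=\bigcap_c\overline{I+\fq^c}$. The point is the explicit bound, which depends on $J$ alone.

\begin{thm}\label{HS}
Assume that $R$ is formally equidimensional. Let $c>\lambda(J)$ be an integer, for instance any positive integer $c\geq j(\fq J)$. Then
$$\overline I=\overline J\quad\text{if and only if}\quad e(I+\fq^c)=e(J+\fq^c).$$
\end{thm}
\begin{proof}
The condition is clearly necessary. Conversely, if it holds, then $J\subseteq\overline{I+\fq^c}$ by Rees' theorem \cite{Ree61}. By \eqref{valcrit} it suffices to show that $I\sO_Y=J\sO_Y$ on $Y=Y_D(J)$, for each component $D$ with $JD\neq0$.

Suppose not. The locus where these sheaves differ is closed and $Y$ is proper over $D$, so the locus contains a point $p$ of the closed fiber. Let $E$ be a component of this fiber through $p$, with valuation $w$. Choose $g\in J$ generating $J\sO_{Y,p}$. Then $I\sO_{Y,p}\subseteq g\,\m_p$, where $\m_p$ is the maximal ideal of $\sO_{Y,p}$. Also $w(\fq^c)>w(g)$, because $c>\lambda(J)$. Write an integral equation for $g$ as
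$$g^r+\sum_{i=1}^r(a_i+b_i)g^{r-i}=0,\qquad a_i\in I^i,\quad b_i\in\fq^c(I+\fq^c)^{i-1}.$$
The element $1+\sum a_i/g^i$ is a unit of $\sO_{Y,p}$, so its $w$-value is zero. But it equals $-\sum b_i/g^i$, whose $w$-value is positive. This is a contradiction.
\end{proof}

\section{The graded case and some examples}\label{secgraded}

\begin{notations}\label{ngraded}
Let $R$ be a standard graded equidimensional algebra of dimension $d\geq1$ over a field, with homogeneous maximal ideal $\m$. Let $I\subseteq J$ be proper graded ideals. We apply the preceding results to the formally equidimensional ring $R_\m$, with $\fq=\m$. Inclusions between integral closures of graded ideals can be checked in $R_\m$. Let $S=R[y]$ with $\deg y=1$, and let $\mathsf I=IS$. For an integer $c\geq1$ put
$$e\big(S[\mathsf It]_{\Delta_{(c,1)}}\big)=\lim_{n\to\infty}\frac{\ell\big((\mathsf I^n)_{cn}\big)}{n^d/d!}.$$
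If $I$ is not nilpotent and $c>d(I)$, this is the Hilbert--Samuel multiplicity that appears in \eqref{DRT}. Since $(\mathsf I^n)_{cn}=\bigoplus_{j\leq cn}(I^n)_j\,y^{cn-j}$, the limit exists for all $c$, and
\begin{equation}\label{dictionary}
e\big(S[\mathsf It]_{\Delta_{(c,1)}}\big)=c^de(R)-h_I(c).
\end{equation}
\end{notations}

\begin{lemma}\label{gradedrho}
Let $f_1,\ldots,f_r$ be homogeneous generators of $I$, of degrees $d_1,\ldots,d_r$. Let $v\in\sV(R_\m)$ with $v(I)<\infty$. Then
$$\rho_v(I)=\max\{d_i\mid v(f_i)=v(I)\}.$$
In particular $\rho(I)\leq d(I)$. For an integer $c\geq1$, we have $\rho_v(I)\geq c$ if and only if $v(I_{\geq c})=v(I)$.
\end{lemma}
\begin{proof}
Let $\delta$ be the maximum, attained at $f_1$, say. The elements $f_1^n\in I^n\cap\m^{\delta n}$ show that $\rho_v(I)\geq\delta$. Since $v(f_i)>v(I)$ whenever $d_i>\delta$, we can choose $0<\eta\leq v(\m)$ with $v(f_i)\geq v(I)+\eta(d_i-\delta)$ for all $i$. Then every form of degree $j$ in $I^n$ has value at least $n\,v(I)+\eta(j-\delta n)$. So $v(I^n\cap\m^{cn})\geq n\big(v(I)+\eta(c-\delta)\big)$, and $\rho_v(I)\leq\delta$. The last statement holds because $I_{\geq c}=\sum_if_i\,\m^{\max\{c-d_i,0\}}$.
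\end{proof}

\begin{thm}\label{graded}
Adopt Notations \ref{ngraded} and let $c\geq1$ be an integer. Then the following statements are equivalent:
\begin{enumerate}
\item[$(i)$] $e\big(S[\mathsf It]_{\Delta_{(c,1)}}\big)=e\big(S[\mathsf Jt]_{\Delta_{(c,1)}}\big)$.
\item[$(ii)$] $J\subseteq\overline{I+J_{\geq c}}$ and $IJ\subseteq\overline{I^2+I_{\geq c}J}$.
\end{enumerate}
If $c>d(J)$, or if $c>d(I)$ and $\hgt I>0$, they are also equivalent to $\overline I=\overline J$.
\end{thm}
\begin{proof}
By \eqref{dictionary} and Theorem \ref{main}, statement $(i)$ says that $\rho_v(I)\geq c$ and $\rho_v(J)\geq c$ whenever $v(J)<v(I)$. We test $(ii)$ using \eqref{valcrit}. If $v(I)=v(J)$, both inclusions hold at $v$. Suppose that $v(J)<v(I)$. Then the first inclusion holds at $v$ if and only if $v(J_{\geq c})=v(J)$. The second holds at $v$ if and only if $v(I_{\geq c})=v(I)$. By Lemma \ref{gradedrho}, these conditions mean that $\rho_v(J)\geq c$ and $\rho_v(I)\geq c$. (If $v(I)=\infty$, both conditions on $I$ are automatic.) The last assertion follows from Theorem \ref{criterion} and Lemma \ref{gradedrho}.
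\end{proof}

\subsection{Some examples}

\begin{ex}\label{sharp}
Let $R=k[X,Y]$, $I=(X^2,XY^a)$ and $J=I+(Y^b)$, where $b\geq2a\geq2$. Clearly $\overline I\neq\overline J$. If $v(J)<v(I)$, then $v(J)=b\,v(Y)<v(XY^a)$. This gives $v(X)>a\,v(Y)$, so $v(XY^a)<v(X^2)$. By Lemma \ref{gradedrho}, $\rho_v(I)=a+1$ and $\rho_v(J)=b$. Thus
$$\tau(I,J)=a+1=\min\{d(I),d(J)\}.$$
The diagonal multiplicities distinguish $I$ from $J$ exactly when $c>a+1$, whereas \cite{DRTb} requires $c>b$.

The hypothesis on the height cannot be dropped from the bound $c>d(I)$. In $k[X,Y]/(XY)$, the ideals $I=(X)$ and $J=(X,Y^b)$ have $d(I)=1$ and $\tau(I,J)=b$.
\end{ex}

\begin{ex}\label{counter}
We prove Theorem \ref{D}. Let $k$ be a field of characteristic zero. In $A=k[y,z,t]$ put
$$(a_1,\ldots,a_4)=(t+y,\ t-y,\ t+y,\ t-y),\qquad(b_1,\ldots,b_4)=(t-z,\ t-2z,\ t+2z,\ t+z),$$
and $g_i=a_1\cdots a_i\,b_{i+1}\cdots b_4$ for $0\leq i\leq4$. Let $J_0=(g_0,\ldots,g_4)$ and $I_0=J_0\cap(y,z)$. Since $g_i\equiv t^4$ modulo $(y,z)$, we have
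$$I_0=(g_1-g_0,\ g_2-g_1,\ g_3-g_2,\ g_4-g_3,\ yg_0,\ zg_0).$$
Fix $N\geq2$ and map $A$ to $R=k[[x,y,z]]$ by $t\mapsto x^N$. Put $I=I_0R$ and $J=J_0R$. Then $I\subseteq(y,z)$ and $J\not\subseteq(y,z)$, so $\overline I\neq\overline J$.

\smallskip
\noindent\emph{The initial ideals}. Up to sign, the $g_i$ are the maximal minors of the $4\times5$ bidiagonal matrix whose $i$-th row has nonzero entries $a_i,-b_i$. Modulo $t$ they generate $(y,z)^4$. By the Hilbert--Burch theorem $A/J_0$ is Cohen--Macaulay of dimension one, and $t$ is a nonzerodivisor on it. Hence $t$ is also a nonzerodivisor on $A/I_0$. So the image $I_1$ of $I_0$ in $k[y,z]$ is isomorphic to $I_0/tI_0$.

Choose forms $B_\nu\in I_0$ lifting a homogeneous $k$-basis of $I_1$. They generate $I_0$ over $k[t]$, so every element of $I$ is a convergent $k$-linear combination of the elements $x^jB_\nu$. The initial forms of these elements are $x^jB_\nu(y,z,0)$, and they are linearly independent. Therefore $I^*=I_1k[x,y,z]$. In the same way $J^*=(y,z)^4k[x,y,z]$. Both ideals are independent of $N$ and are generated in degrees at most $5$.

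\smallskip
\noindent\emph{The valuations}. Let $v\in\sV(R)$ satisfy $v(J)<v(I)$, and put $\sigma=\min\{v(y),v(z)\}$. Since $g_i-g_{i-1}\in I$, all the $g_i$ have value $v(J)$, and $g_i/g_{i-1}=a_i/b_i$ has residue $1$. Hence
$$v(a_i-b_i)>v(b_i)\geq\min\{v(t),v(z)\}.$$
The linear forms $a_1-b_1=y+z$ and $a_2-b_2=2z-y$ span the same space as $y,z$. So $\sigma>\min\{v(t),v(z)\}$, which forces $\sigma>v(t)$. It follows that
$$v(J)=v(g_0)=4v(t)\qquad\text{and}\qquad v(g_i-g_{i-1})=3v(t)+v(a_i-b_i).$$
Since $I_0\subseteq(y,z)(y,z,t)^3$, we get $v(I)=3v(t)+\sigma$. This value is attained by $g_1-g_0$ or by $g_2-g_1$.

\smallskip
\noindent\emph{The threshold}. Consider the following elements of $I_0\cap(y,z)^2$:
\begin{align*}
F_1&=g_4-g_0=(t^2-y^2)^2-(t^2-z^2)(t^2-4z^2),\\
F_2&=g_1-g_3=(t+y)(t+z)(y^2-4z^2).
\end{align*}
They satisfy $v(F_i)\geq2v(t)+2\sigma>v(I)$. Modulo $t$ they become the coprime quartics $y^4-4z^4$ and $yz(y^2-4z^2)$. The fourth Veronese subring of $k[y,z]$ is free of rank $4$ over the subring generated by these two quartics. By the Cayley--Hamilton theorem, for every quartic $G\in A$ there are binary forms $P_i$ of degree $i$ such that
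$$H=G^4+\sum_{i=1}^4P_i(F_1,F_2)\,G^{4-i}$$
is divisible by $t$. As $H$ is a form of degree $16$, its image in $R$ lies in $\m^{N+15}$.

Take for $G$ a quartic in $I_0$ with $v(G)=v(I)$. Then $H\in I^4\cap\m^{N+15}$ and $v(H)=4v(I)$. The powers of $H$ show that $\rho_v(I)\geq(N+15)/4$. Taking $G=g_0$ gives $\rho_v(J)\geq(N+15)/4$ in the same way. Hence $\tau(I,J)\geq(N+15)/4$. By Theorem \ref{main}, $h_I(c)=h_J(c)$ for all $c\leq(N+15)/4$.
\end{ex}

\begin{thebibliography}{PTUV20}

\bibitem[AM93]{AM93} R. Achilles and M. Manaresi, \emph{Multiplicity for ideals of maximal analytic spread and intersection theory}, J. Math. Kyoto Univ. 33 (1993), 1029--1046.

\bibitem[BLQ24]{BLQ24} H. Blum, Y. Liu and L. Qi, \emph{Convexity of multiplicities of filtrations on local rings}, Compos. Math. 160 (2024); arXiv:2208.04902.

\bibitem[B\"og69]{Bog69} E. B\"oger, \emph{Eine Verallgemeinerung eines Multiplizit\"atensatzes von D. Rees}, J. Algebra 12 (1969), 207--215.

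\bibitem[CC26]{CC26} Y. Cid-Ruiz and S. D. Cutkosky, \emph{Intersection product formulas and integral dependence}, arXiv:2611.06370.

\bibitem[CRPU24]{CRPU24} Y. Cid-Ruiz, C. Polini and B. Ulrich, \emph{Multidegrees, families, and integral dependence}, arXiv:2405.07000.

\bibitem[Cut14]{Cut14} S. D. Cutkosky, \emph{Asymptotic multiplicities of graded families of ideals and linear series}, Adv. Math. 264 (2014), 55--113.

\bibitem[Cut26]{Cut26} S. D. Cutkosky, \emph{Multiplicities of graded families of ideals on Noetherian local rings}, arXiv:2603.06844.

\bibitem[DRTa]{DRTa} S. Das, S. Roy and V. Trivedi, \emph{Density functions for epsilon multiplicity and families of ideals}, arXiv:2311.17679.

\bibitem[DRTb]{DRTb} S. Das, S. Roy and V. Trivedi, \emph{Numerical characterizations for integral dependence of graded ideals}, arXiv:2409.09346.

\bibitem[DRTc]{DRTc} S. Das, S. Roy and V. Trivedi, \emph{Numerical characterizations for integral dependence of graded modules}, arXiv:2605.14203.

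\bibitem[DT26]{DT26} S. Das and H. L. Truong, \emph{Density functions for filtrations of graded ideals}, arXiv:2609.18335.

\bibitem[FM01]{FM01} H. Flenner and M. Manaresi, \emph{A numerical characterization of reduction ideals}, Math. Z. 238 (2001), 205--214.

\bibitem[GG99]{GG99} T. Gaffney and R. Gassler, \emph{Segre numbers and hypersurface singularities}, J. Algebraic Geom. 8 (1999), 695--736.

\bibitem[HS06]{HS06} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\bibitem[KV10]{KV10} D. Katz and J. Validashti, \emph{Multiplicities and Rees valuations}, Collect. Math. 61 (2010), 1--24.

\bibitem[MM]{MM} C. Meng and A. Mukhopadhyay, \emph{$h$-function, Hilbert--Kunz density function and Frobenius--Poincar\'e function}, arXiv:2310.10270.

\bibitem[PTUV20]{PTUV20} C. Polini, N. V. Trung, B. Ulrich and J. Validashti, \emph{Multiplicity sequence and integral dependence}, Math. Ann. 378 (2020), 951--969.

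\bibitem[Ree61]{Ree61} D. Rees, \emph{$\mathfrak a$-transforms of local rings and a theorem on multiplicities of ideals}, Proc. Cambridge Philos. Soc. 57 (1961), 8--17.

\bibitem[Swa97]{Swa97} I. Swanson, \emph{Powers of ideals. Primary decompositions, Artin--Rees lemma and regularity}, Math. Ann. 307 (1997), 299--313.

\bibitem[Tay18]{Tay18} W. D. Taylor, \emph{Interpolating between Hilbert--Samuel and Hilbert--Kunz multiplicity}, J. Algebra 509 (2018); arXiv:1706.07445.

\end{thebibliography}
\end{document}
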